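\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsbsy}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\m}{{\boldsymbol m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ri}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\OL}{{\rm OL}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Lifshits--Krein trace formula and translations]
{The Lifshits--Krein trace formula,\\
operator Lipschitz functions and translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peller's theorem that the formula
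$\trace(f(A)-f(B))=\int_\R f'(s)\bxi(s)\,ds$ is valid for every operator
Lipschitz function $f$ and every pair of self-adjoint operators, bounded or
not, with trace class difference. After a common direct summand is added, $A$
and $B$ become trace class perturbations of multiplication by $x$ on
$L^2(\R,\ell^2)$. In this model the continuity of $t\mapsto f(A+tI)-f(B+tI)$ in
the trace norm is immediate, and the theorem follows from the smooth case by
mollification. Neither double operator integrals nor derivatives of operator
functions are used.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}
\label{In}

This note gives an elementary proof of the Lifshits--Krein trace formula on its
maximal class of functions. Let $A$ and $B$ be self-adjoint operators whose
difference lies in the trace class $\bS_1$. Following work of Lifshits
\cite{L}, Krein \cite{Kr} constructed an integrable function
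$\bxi=\bxi_{A,B}$, the {\it spectral shift function}, such that
\begin{equation}
\label{LK}
\trace\big(f(A)-f(B)\big)=\int_\R f'(s)\bxi(s)\,ds
\end{equation}
for sufficiently regular $f$. He asked whether all Lipschitz functions are
admissible. They are not: by an example of Farforovskaya \cite{F}, the operator
on the left may fail to be of trace class. Peller \cite{Pe1}, \cite{Pe2}
established \eqref{LK} for the Besov class $B^1_{\infty,1}(\R)$, and in
\cite{Pe3} he found the final answer.

A function $f:\R\to{\mathbb C}$ is {\it operator Lipschitz}, $f\in\OL(\R)$, if
$$
\|f(A)-f(B)\|\le C\|A-B\|
$$
for all bounded self-adjoint $A$ and $B$. The least such $C$ is denoted by
$\|f\|_\OL$. Taking scalars for $A$ and $B$, we see that $f$ is Lipschitz and
$\|f'\|_{L^\infty}\le\|f\|_\OL$. It was known before \cite{Pe3} that the
left-hand side of \eqref{LK} is defined for all pairs with $A-B\in\bS_1$
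exactly when $f\in\OL(\R)$; see \cite[Theorem 3.6.5]{AP1}. The main theorem of
\cite{Pe3}, which we reprove here, says that {\it formula \eqref{LK} holds for
every $f\in\OL(\R)$ and every such pair}. The difficulty is that an operator
Lipschitz function need not be of class $C^1$, so smooth functions are not
dense in $\OL(\R)$.

The proof in \cite{Pe3} follows the method of Birman and Solomyak \cite{BS},
in which one differentiates along the segment joining $A$ and $B$. Besides
Krein's theorem and the theory of double operator integrals, it needs four
results:
\begin{itemize}
\item[(i)] operator Lipschitz functions are differentiable everywhere
\cite{JW};
\item[(ii)] $t\mapsto f(A+t(B-A))-f(A)$ is differentiable in the
Hilbert--Schmidt norm \cite{KPSS};
\item[(iii)] a separately continuous Schur multiplier has a Haagerup tensor
expansion with continuous factors \cite{AP1};
\item[(iv)] the trace of a double operator integral with such a symbol can be
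computed on the diagonal.
\end{itemize}
Aleksandrov and Peller \cite[\S\,5]{AP2} showed that (ii) can be replaced by
differentiability in the strong operator topology. Malamud, Neidhardt and
Peller \cite{MNP} carried out the same method for contractions, and used
unitary dilations with absolutely continuous spectrum to make it independent of
Krein's theorem. The method also underlies recent extensions such as
\cite{APZ}.

Our proof uses none of (i)--(iv) and no double operator integrals. It reverses
the order of two results of \cite{Pe3}, where the continuity of
$$
t\mapsto\trace\big(f(A+tI)-f(B+tI)\big)
$$
is obtained as a consequence of \eqref{LK}. The idea of such a reversal is due
to Aleksandrov and Peller. They remarked, in the setting of unitary operators,
that an independent proof of the continuity would easily give the trace formula
\cite[end of \S\,4]{AP2}. Our contribution is such an independent proof for
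self-adjoint operators. It yields continuity even in the trace norm. The point
is that if $X$ is multiplication by $x$ on $L^2(\R,\ell^2)$ and $V\in\bS_1$,
then passing from $X+V$ to $X+V+tI$ for small $t$ amounts, up to unitary
equivalence, to a small trace class change of $V$.

In \S\,\ref{prel} we recall the two classical facts that give a meaning to the
two sides of \eqref{LK}. The proof itself occupies the three short sections
that follow. In \S\,\ref{model} we realize an arbitrary self-adjoint operator
as a direct summand of some $X+V$. In \S\,\ref{cont} we prove the continuity,
and in \S\,\ref{main} we deduce the trace formula.

\section{\bf Krein's theorem and the trace norm estimate}
\label{prel}

Self-adjoint operators may be unbounded, and $A-B\in\bS_1$ means that $B=A+K$
with $K=K^*\in\bS_1$. For a Lipschitz function $f$, the operator $f(A)-f(B)$ is
defined on the common domain of $A$ and $B$, and we identify it with its
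bounded extension when there is one. We assume that Hilbert spaces are
separable. This is no restriction: the smallest subspace that reduces $A$ and
contains the range of $K$ is separable, and $A=B$ on its orthogonal complement.

We use Krein's theorem in the following form (\cite{Kr}; see also
\cite[Ch.~8]{Y}):

\medskip

{\it If $A-B\in\bS_1$, then there is a function $\bxi_{A,B}\in L^1(\R)$ such
that \eqref{LK} holds for all $f\in C^\infty_{\rm c}(\R)$ and}
\begin{equation}
\label{xi}
\|\bxi_{A,B}\|_{L^1}\le\|A-B\|_{\bS_1}.
\end{equation}

\medskip

An integrable function on a line or a half-line with zero distributional
derivative vanishes. Hence $\bxi_{A,B}$ is unique. In particular, it does not
change when a common direct summand is added to $A$ and $B$, and
$\bxi_{A,B}=\bxi_{A,C}+\bxi_{C,B}$ whenever $A-C\in\bS_1$. For the same reason,
if $\|A\|,\|B\|\le r$, then $\bxi_{A,B}$ vanishes outside $[-r,r]$. So for
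bounded operators \eqref{LK} holds for all $f\in C^\infty(\R)$.

To pass from bounded to unbounded operators we use the truncations
\begin{equation}
\label{trunc}
B_n\df A+P_nKP_n,
\end{equation}
where $P_n$ is the spectral projection of $A$ for $[-n,n]$. Since $P_n\to I$
strongly, $\|B_n-B\|_{\bS_1}\to0$. The range of $P_n$ reduces $A$ and $B_n$.
Both operators are bounded on it, and they coincide on its orthogonal
complement.

The second fact is also well known (see \cite[\S\,3.6]{AP1}) and is taken as
known in \cite{Pe3}. We include the standard duality argument only to show that
it, too, needs no double operator integrals.

\begin{thm}
\label{S1}
If $f\in\OL(\R)$ and $A-B\in\bS_1$, then $f(A)-f(B)\in\bS_1$ and
\begin{equation}
\label{Lip}
\|f(A)-f(B)\|_{\bS_1}\le\|f\|_\OL\|A-B\|_{\bS_1}.
\end{equation}
\end{thm}

\Pf Let first $A$ and $B$ be Hermitian matrices. Given a matrix $R$, put
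$M=A\oplus B$ and
$H=\left(\begin{smallmatrix}0&R\\R^*&0\end{smallmatrix}\right)$. Apply the
definition of $\|f\|_\OL$ to $M$ and $e^{\ri tH}Me^{-\ri tH}$, divide by $|t|$
and let $t\to0$. This gives $\|f(M)H-Hf(M)\|\le\|f\|_\OL\|MH-HM\|$, and so
$$
\|f(A)R-Rf(B)\|\le\|f\|_\OL\|AR-RB\|.
$$
If $A$ and $B$ have disjoint spectra, then every matrix $T$ is of the form
$AR-RB$. By cyclicity of the trace,
\begin{align*}
\big|\trace\big((f(A)-f(B))T\big)\big|
&=\big|\trace\big((A-B)(f(A)R-Rf(B))\big)\big|\\
&\le\|f\|_\OL\|A-B\|_{\bS_1}\|T\|,
\end{align*}
which proves \eqref{Lip}. If the spectra meet, replace $B$ by $B+\e I$ and let
$\e\to0$.

The rest follows from the lower semicontinuity of the trace norm under
pointwise convergence on a dense subspace. For bounded $A$ and $B$, apply the
matrix case to $Q_nAQ_n$ and $Q_nBQ_n$, where the $Q_n$ are finite rank
orthogonal projections increasing to $I$. Polynomial approximation shows that
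$f(Q_nAQ_n)-f(Q_nBQ_n)\to f(A)-f(B)$ strongly. In general, the bounded case
gives $\|f(A)-f(B_n)\|_{\bS_1}\le\|f\|_\OL\|K\|_{\bS_1}$ for the operators
\eqref{trunc}. The function $h(x)=f(x)/(x+\ri)$ is bounded and continuous and
$\|B_n-B\|\to0$, so $h(B_n)\to h(B)$ strongly \cite[Theorem VIII.20]{RS}. Hence
$f(B_n)u=h(B_n)(B_n+\ri I)u\to f(B)u$ for every $u$ in the domain of $A$.
$\bl$

\section{\bf Trace class perturbations of the multiplication operator}
\label{model}

For a measure $\mu$ on $\R$, let $M_\mu$ be multiplication by $x$ on
$L^2(\mu)$. Let $\m$ be Lebesgue measure, and let
$X\df M_\m\oplus M_\m\oplus\cdots$ be multiplication by $x$ on
$L^2(\R,\ell^2)$.

We write $A\prec C$ if $C$ is unitarily equivalent to $A\oplus A'$ for some
self-adjoint $A'$. If $\mu\ll\nu$, then $M_\mu\prec M_\nu$. Indeed,
multiplication by $(d\mu/d\nu)^{1/2}$ identifies $L^2(\mu)$ with the space of
functions in $L^2(\nu)$ that vanish where $d\mu/d\nu=0$.

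The following lemma is a computation from the Aronszajn--Donoghue theory of
rank one perturbations \cite{Ar}, \cite{D}. Let $\gamma$ be the probability
measure $\pi^{-1}(1+x^2)^{-1}dx$, and let $\one$ be the constant function $1$.

\begin{lem}
\label{rank}
Let $\nu$ be a finite Borel measure with $\nu\ge\gamma$, and let $c>0$. Then
the operator $C\df M_\nu+c(\cdot,\one)\one$ satisfies $C\prec M_\m$.
\end{lem}

\Pf For $z\notin\R$, put $r_z(x)=(x-z)^{-1}$ and $F(z)=\int r_z\,d\nu$. Then
$F(z)\notin\R$ and $(C-zI)r_z=(1+cF(z))\one$, so
$$
(C-zI)^{-1}\one=\frac{r_z}{1+cF(z)}.
$$
The functions $r_z$ span a dense subspace of $L^2(\nu)$. Thus $\one$ is a
cyclic vector of $C$, and $C$ is unitarily equivalent to $M_\rho$, where $\rho$
is the spectral measure of this vector:
$\int r_z\,d\rho=F(z)/(1+cF(z))$. For $\im z>0$ we have
$$
\im F(z)\ge\im\int r_z\,d\gamma=\im\frac{-1}{z+\ri}\ge\frac1{|z+\ri|^2},
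$$
and therefore
$$
\im\int r_z\,d\rho=\frac{\im F(z)}{|1+cF(z)|^2}
\le\frac1{c^2\im F(z)}\le\frac{|z+\ri|^2}{c^2}.
$$
By the Stieltjes inversion formula,
$\rho(J)\le(\pi c^2)^{-1}\int_J(1+x^2)\,dx$ for every bounded open interval
$J$. Hence $\rho\ll\m$ and $M_\rho\prec M_\m$. $\bl$

\medskip

The next statement is an easy relative of the Carey--Pincus theorem on unitary
equivalence modulo the trace class \cite{CP}, which we do not need.

\begin{thm}
\label{embed}
For every self-adjoint operator $A$ there is a self-adjoint operator
$V\in\bS_1$ on $L^2(\R,\ell^2)$ such that $A\prec X+V$.
\end{thm}

\Pf By the spectral theorem we may assume that $A=\bigoplus_nM_{\mu_n}$ for a
finite or infinite sequence of probability measures $\mu_1,\mu_2,\dots$\,. Put
$\nu_n=\mu_n+\gamma$, so that $A\prec\bigoplus_nM_{\nu_n}$. The operator
$R_n=2^{-n}(\cdot,\one)\one$ on $L^2(\nu_n)$ has trace norm $2^{1-n}$. By Lemma
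\ref{rank}, after a unitary identification,
$$
X=\Big(\bigoplus_n(M_{\nu_n}+R_n)\Big)\oplus Y
$$
for some self-adjoint $Y$. Put $V=-\big(\bigoplus_nR_n\big)\oplus0$. Then
$V\in\bS_1$ and $X+V=\big(\bigoplus_nM_{\nu_n}\big)\oplus Y$. $\bl$

\section{\bf Continuity in the trace norm}
\label{cont}

\begin{thm}
\label{shift}
Let $f\in\OL(\R)$ and $A-B\in\bS_1$. Then
$$
D(t)\df f(A+tI)-f(B+tI),\quad t\in\R,
$$
is a continuous function with values in $\bS_1$.
\end{thm}

\Pf Adding a common direct summand to $A$ and $B$ replaces $D(t)$ by
$D(t)\oplus0$. So by Theorem \ref{embed} we may assume that $A=X+V$ and $B=X+W$
with self-adjoint $V,W\in\bS_1$.

The translations $(U_th)(x)=h(x+t)$ form a strongly continuous unitary group on
$L^2(\R,\ell^2)$, and $U_tXU_t^*=X+tI$. Hence
\begin{equation}
\label{key}
D(t)=U_t\big(f(X+V_t)-f(X+W_t)\big)U_t^*,
\end{equation}
where $V_t\df U_t^*VU_t$ and $W_t\df U_t^*WU_t$.

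The map $(t,T)\mapsto U_tTU_t^*$ is continuous from $\R\times\bS_1$ to $\bS_1$,
because it is isometric in $T$ and is continuous in $t$ when $T$ has finite
rank. In particular, $V_t$ and $W_t$ are continuous in $\bS_1$. By \eqref{Lip},
so are $f(X+V_t)-f(X)$ and $f(X+W_t)-f(X)$. By \eqref{key}, so is $D(t)$. $\bl$

\section{\bf The trace formula for operator Lipschitz functions}
\label{main}

\begin{thm}[Peller \cite{Pe3}]
\label{glavn}
Let $A$ and $B$ be self-adjoint operators, bounded or not, with
$A-B\in\bS_1$. Then for every $f\in\OL(\R)$ the operator $f(A)-f(B)$ is of
trace class and
$$
\trace\big(f(A)-f(B)\big)=\int_\R f'(s)\bxi_{A,B}(s)\,ds.
$$
\end{thm}

\Pf The first assertion is contained in Theorem \ref{S1}. To prove the formula,
suppose first that $A$ and $B$ are bounded. Fix a nonnegative
$\varphi\in C_{\rm c}^\infty(\R)$ with integral $1$ and put
$$
f_\e(x)\df\int_\R f(x+\e t)\varphi(t)\,dt,\quad\e>0.
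$$
By the spectral theorem and Fubini's theorem,
$f_\e(A)-f_\e(B)=\int_\R D(\e t)\varphi(t)\,dt$. By Theorem \ref{shift}, this
integral converges in $\bS_1$. Since $f_\e$ is smooth, Krein's theorem gives
$$
\int_\R\big(\trace D(\e t)\big)\varphi(t)\,dt
=\int_\R f_\e'(s)\bxi_{A,B}(s)\,ds.
$$
Let $\e\to0$. By Theorem \ref{shift}, the left-hand side tends to
$\trace D(0)=\trace(f(A)-f(B))$. Since $|f_\e'|\le\|f\|_\OL$ and $f'_\e\to f'$
almost everywhere, the right-hand side tends to $\int f'\bxi_{A,B}\,d\m$. This
proves the theorem for bounded operators.

In the general case, let $\delta(A,B)$ denote the left-hand side of \eqref{LK}
minus the right-hand side, and let $B_n$ be given by \eqref{trunc}. Up to a
common direct summand, $(A,B_n)$ is a pair of bounded operators, so
$\delta(A,B_n)=0$. Since $\delta(A,B)=\delta(A,B_n)+\delta(B_n,B)$,
inequalities \eqref{xi} and \eqref{Lip} yield
$$
|\delta(A,B)|=|\delta(B_n,B)|\le2\|f\|_\OL\|B_n-B\|_{\bS_1}\to0
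\quad\mbox{as}\quad n\to\infty.\quad\bl
$$

\end{document}
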